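\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\zz}{\mathbf{z}}
\DeclareMathOperator{\adj}{adj}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Relative Torsion, Total Unimodularity, and Cramer's Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Let $K$ be a finite simplicial complex with $\dim K>p$. We give a
  short, self-contained proof of the following theorem of Dey, Hirani,
  and Krishnamoorthy (Theorem~\ref{thm:main}):
  \begin{quote}
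    \emph{The matrix $[\partial_{p+1}]$ of $K$ is totally unimodular
      exactly when there is no torsion in any group $H_p(L,L_0)$, where
      $L\subseteq K$ is pure of dimension $p+1$ and $L_0\subset L$ is
      pure of dimension $p$.}
  \end{quote}
  The original proof rests on three theorems about the Smith normal
  form. The present one needs only the definition of homology, the rank
  of a rational matrix, and Cramer's rule. It treats a torsion class as
  a linear system that can be solved over $\Q$ but not over $\Z$.
\end{abstract}

\section{Introduction}

Finding a lightest cycle in an integral homology class is an integer
program. When the boundary matrix of the complex is totally unimodular,
it can be solved as a linear program. Dey, Hirani, and
Krishnamoorthy~\cite[Theorem~5.2]{DHK} identified the complexes with
such a matrix: they are the ones without relative torsion. A link
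between total unimodularity and torsion had already been noticed by
Poincar\'e; see~\cite{IKV}.

The proof in~\cite{DHK} compares torsion with minors by way of a third
quantity, the diagonal of the Smith normal form. It therefore calls on
three results. First, every integer matrix can be reduced to that form.
Second, the diagonal entries greater than $1$ are the torsion
coefficients of homology~\cite[\S11]{Munkres}. Third, the product of the
first $k$ diagonal entries is the greatest common divisor of the
$k\times k$ minors~\cite{Smith}. Later papers such
as~\cite{IKV,KS,MN,DHJ} refer to~\cite{DHK} for the theorem, and we know
of no other proof. In related work, Duval, Klivans, and
Martin~\cite[Section~3]{DKM} interpret the largest nonsingular
submatrices of a boundary matrix through relative homology.

We show that all three results can be dropped. Neither side of the
theorem asks what the torsion group is, so there is no need to compute
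it. Torsion-freeness says that certain linear systems have integer
solutions whenever they have rational ones. Total unimodularity says the
same about the square nonsingular systems among them. Discarding
redundant unknowns and equations leads from the general system to a
square one, and this takes only linear algebra over $\Q$.

The ingredients are classical. Applying Cramer's rule to a basic solution
is the usual argument for the easy half of the Hoffman--Kruskal
theorem~\cite{HK} on integral polyhedra. Showing that a determinant is
$\pm1$ by showing that the inverse is integral is the device of Veinott
and Dantzig~\cite{VD} for the other half. The pair of subcomplexes
attached to a submatrix is the one in~\cite{DHK}. Our contribution is the
observation that these steps alone prove the theorem. No result of the
papers just cited is assumed.

\section{Background}

We fix notation and prove the one fact about determinants that we need.

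\subsection{Relative homology}

Throughout, $p\ge0$ and $K$ is a finite simplicial complex with
$\dim K>p$, whose simplices are oriented arbitrarily. Chains have integer
coefficients. The matrix $[\partial_{p+1}]$ of the boundary map has a row
for each $p$-simplex and a column for each $(p+1)$-simplex.

A set of simplices \emph{generates} the subcomplex consisting of all
their faces. A subcomplex is \emph{pure of dimension $q$} if it is
generated by a nonempty set of $q$-simplices. We call $(L,L_0)$ a
\emph{pure pair} if $L_0\subset L\subseteq K$, with $L$ pure of dimension
$p+1$ and $L_0$ pure of dimension $p$.

The group $C_q(L,L_0)=C_q(L)/C_q(L_0)$ is free on the $q$-simplices of
$L$ outside $L_0$. So, for a pure pair, the relative boundary map
$C_{p+1}(L,L_0)\to C_p(L,L_0)$ is given by a submatrix $M$ of
$[\partial_{p+1}]$. Its columns are the $(p+1)$-simplices of $L$, and its
rows are the $p$-simplices of $L$ outside $L_0$. We call $M$ the
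\emph{matrix of the pair}. The group $H_p(L,L_0)$ consists of the
relative $p$-cycles modulo the relative $p$-boundaries. It is
\emph{torsion-free} if it has no nonzero element of finite order.

\subsection{Total unimodularity and inverses}

An integer matrix is \emph{totally unimodular} if all of its nonsingular
square submatrices have determinant $\pm1$.

\begin{lemma}\label{lem:cramer}
  A nonsingular integer matrix $S$ has an integral inverse if and only if
  $\det S=\pm1$.
\end{lemma}
\begin{proof}
  If $\det S=\pm1$, then $S^{-1}=\adj(S)/\det S$ is integral. If $S^{-1}$
  is integral, then $\det S$ and $\det S^{-1}$ are integers with
  product~$1$.
\end{proof}

\section{Problem formulation}

We restate torsion-freeness in terms of equations. This is the familiar
description of a saturated lattice (compare~\cite[Section~2.3]{DKM}), and
it comes straight from the definitions.

\begin{claim}\label{clm:system}
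  Let $M$ be the matrix of a pure pair $(L,L_0)$. Then $H_p(L,L_0)$ is
  torsion-free if and only if, for every integer vector $\zz$,
  \begin{equation}\label{eq:star}
    \boxed{M\yy=\zz \text{ has a rational solution}
      \quad\Longrightarrow\quad
      M\yy=\zz \text{ has an integer solution.}}
  \end{equation}
\end{claim}
\begin{proof}
  Regard $\zz$ as a relative $p$-chain. An integer solution exists
  exactly when $\zz$ is a relative boundary. By clearing denominators, a
  rational one exists exactly when $k\zz$ is a relative boundary for some
  integer $k\ge1$. Such a $\zz$ is automatically a relative cycle, since
  $k\,\partial\zz=0$ in the free group $C_{p-1}(L,L_0)$.
  Thus~\eqref{eq:star} says that every class of finite order is zero.
\end{proof}

\begin{remark}
  As an illustration, let $L$ be the M\"obius strip with triangles
  $[i,i+1,i+2]$, where $i$ is taken modulo $5$, and let $L_0$ be its
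  boundary circle. The edge $[i,i+1]$ gives the equation
  $y_{i-1}+y_i=z_i$. For $\zz=(1,0,0,0,0)$ the only solution is
  $\yy=\frac12(1,-1,1,-1,1)$, so this $\zz$ represents a class of order
  two.
\end{remark}

\section{Simplicial complexes}

We now prove the theorem, and then apply~\eqref{eq:star} to two special
classes of complexes.

\subsection{The characterization}

\begin{theorem}[Dey, Hirani, and Krishnamoorthy]\label{thm:main}
  The matrix $[\partial_{p+1}]$ is totally unimodular if and only if
  every pure pair $(L,L_0)$ in $K$ has torsion-free $H_p(L,L_0)$.
\end{theorem}
\begin{proof}
  $(\Rightarrow)$ We verify~\eqref{eq:star} for the matrix $M$ of a pure
  pair. Let $\zz\neq\mathbf{0}$ be an integer vector in the rational span
  of the columns of $M$. Write $\zz=N\uu$, where $N$ consists of linearly
  independent columns of $M$ and $\uu$ is rational. Since $N$ has full
  column rank, some of its rows form a nonsingular square matrix $S$. On
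  those rows the equation reads $S\uu=\zz'$, with $\zz'$ integral. As $S$
  is a submatrix of $[\partial_{p+1}]$, its determinant is $\pm1$, so
  $\uu=S^{-1}\zz'$ is integral by Lemma~\ref{lem:cramer}. Padding $\uu$
  with zeros gives an integer solution of $M\yy=\zz$.

  \medskip\noindent
  $(\Leftarrow)$ Let $S$ be a nonsingular square submatrix of
  $[\partial_{p+1}]$, and let $L$ be generated by the simplices indexing
  its columns. The simplices indexing its rows lie in $L$, because $S$
  has no zero row. Let $L_0$ be generated by the other $p$-simplices of
  $L$. There is at least one of these. Otherwise, $S$ being invertible, a
  positive multiple of a single $p$-simplex would bound in $L$. But such
  a chain has nonzero boundary if $p\ge1$, and nonzero coefficient sum if
  $p=0$.

  Thus $(L,L_0)$ is a pure pair, and its matrix is $S$.
  By~\eqref{eq:star}, $S^{-1}\zz$ is integral for every integer vector
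  $\zz$. Taking unit vectors for $\zz$ shows that $S^{-1}$ is integral,
  so $\det S=\pm1$ by Lemma~\ref{lem:cramer}.
\end{proof}

\begin{remark}
  The same proof also measures torsion. Fix an integer $k\ge1$. Appa and
  Kotnyek~\cite{AK} call a matrix \emph{$k$-regular} if $kS^{-1}$ is
  integral for each nonsingular square submatrix $S$. Then
  $[\partial_{p+1}]$ is $k$-regular if and only if $k$ annihilates the
  torsion of $H_p(L,L_0)$ for every pure pair. Indeed, in the first half
  of the proof $k\uu=kS^{-1}\zz'$ is now integral, so $k\zz$ is a
  relative boundary. In the second half every $\zz$ represents a class of
  finite order, so $k\zz$ is a relative boundary and $kS^{-1}\zz$ is
  integral.
\end{remark}

\subsection{Two special cases}

Orientable manifolds are treated in~\cite[Theorem~4.1]{DHK} with the
Heller--Tompkins criterion. Complexes in $\R^{p+1}$ are treated
in~\cite[Theorem~5.7]{DHK} with the universal coefficient theorem and
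Alexander--Spanier duality. For manifolds and for linear embeddings,
\eqref{eq:star} can instead be checked by rounding down, a standard device
for potentials in networks.

\begin{corollary}
  Suppose that $K$ triangulates a compact orientable $(p+1)$-manifold, or
  is linearly embedded in $\R^{p+1}$. Then $H_p(L,L_0)$ is torsion-free
  for every pure pair, and $[\partial_{p+1}]$ is totally unimodular.
\end{corollary}
\begin{proof}
  Homology does not depend on the chosen orientations, so for the first
  assertion we may give the $(p+1)$-simplices the orientation of the
  manifold or of $\R^{p+1}$. A $p$-simplex is a face of at most two of
  them. If there are two, they lie on opposite sides of it and induce
  opposite orientations on it. Hence every equation in $M\yy=\zz$ has the
  form $y_a-y_b=z_i$, $\pm y_a=z_i$, or $0=z_i$. As $z_i$ is an integer,
  each remains true when every $y_a$ is replaced by
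  $\lfloor y_a\rfloor$. This proves~\eqref{eq:star}, and
  Theorem~\ref{thm:main} gives the second assertion.
\end{proof}

\section{Discussion}

The proof of Theorem~\ref{thm:main} uses only Lemma~\ref{lem:cramer} and
Claim~\ref{clm:system}. It involves no reduction algorithm, no greatest
common divisors, and no structure theorem for abelian groups. It selects
rows and columns of the boundary matrix but never combines them. As a
result, it also locates an obstruction. Given a cycle that represents a
nonzero torsion class, any matrix $S$ selected in the first half of the
proof must have $|\det S|>1$.

For $2$-complexes, \cite{DHK} gives a further criterion in terms of
M\"obius subcomplexes, using Truemper's classification of the minimal
matrices that are not totally unimodular. We have not treated that
separate result. Does~\eqref{eq:star} lead to an elementary approach to it
as well?

\end{document}
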